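\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newtheorem{coex}[theorem]{Counterexample}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
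\newcommand{\cS}{\mathcal{S}}
\newcommand{\MS}{\mathcal{E}_{\mathrm{MS}}}
\newcommand{\Gal}{\mathrm{Gal}^Q}
\newcommand{\Ren}{\mathrm{Ren}}
\newcommand{\Dep}{\operatorname{Dep}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dec}{\mathrm{dec}}

\begin{document}

\title[A renormalisation group for germs with linear poles]{A locality renormalisation group for all meromorphic germs with linear poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Paycha and Zhang showed that the locality Galois group of an algebra of meromorphic germs acts transitively on its locality generalised evaluators, provided that the underlying fractions form a locality polynomial algebra. They verified this hypothesis for Chen and Speer fractions. We prove that the hypothesis is also necessary, and that it can fail. We show that it holds for all germs with linear poles, for Feynman fractions, and under arbitrary bounds on the orders of the poles along hyperplanes.

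In these cases one canonical group relates all evaluators. It consists of the locality Galois transformations of the full algebra of germs which create no new pole, and it acts simply transitively on the evaluators of that algebra. As applications, we classify continuous locality evaluators, and we construct a group acting transitively on evaluators in the original sense of Speer.
\end{abstract}

\subjclass[2020]{32A20, 32A27, 16T05, 52C35, 81T15, 81T17}
\keywords{meromorphic germ, locality, Galois group, evaluator, hyperplane arrangement, renormalisation group}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares the different ways of assigning a finite value at zero to a meromorphic germ with linear poles. We determine exactly when the locality Galois group of \cite{GPZ} relates all of them, and we single out a subgroup which does so in a unique way.

\subsection{Evaluators and locality Galois groups}

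In Speer's analytic renormalisation \cite{Sp}, a Feynman amplitude is regularised with one complex parameter for each line of the graph. A finite value is then extracted by a generalised evaluator. This is a continuous symmetric linear form which extends evaluation at zero and is multiplicative on germs in disjoint sets of variables. In the locality framework of \cite{CGPZ}, one fixes an inner product $Q$ and asks for multiplicativity whenever two germs depend on orthogonal spaces of linear forms. The basic example is the minimal subtraction evaluator $\MS$, which comes from the splitting of a germ into holomorphic and polar parts \cite{BeV,GPZ3}.

Let $\cM$ be the algebra of germs with linear poles and $\cM_+$ its subalgebra of holomorphic germs. A set $\cS$ of simplex fractions generates a locality algebra $\cB$ over the scalars and a locality algebra $\cA$ over $\cM_+$. Guo, Paycha and Zhang \cite{GPZ} introduced the locality Galois group $\Gal(\cA/\cM_+)$ as a candidate renormalisation group. Their main theorem \cite[Theorem~5.7]{GPZ} says that it acts transitively on the locality evaluators of $\cA$ if $\cB$ is a locality polynomial algebra with a basis of fractions. Using shuffle algebras and Lyndon words, they produced such bases for Chen and Speer fractions.

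\subsection{Beyond nested poles}

Those bases rely on the poles being nested. They do not cover $\cM$, nor the algebra generated by Feynman fractions (see Remark~\ref{rk:feyn}), and the transformation they produce depends on the basis. Moreover, Dahmen, Paycha and Schmeding \cite[Introduction]{DPS} raise the question of classifying continuous evaluators on germs with prescribed poles. This leads to three problems.

\begin{problem}\label{pb:1}
Decide for which algebras of germs the locality Galois group acts transitively on the locality evaluators.
\end{problem}

\begin{problem}\label{pb:2}
Find a canonical group which relates any two locality evaluators by exactly one transformation.
\end{problem}

\begin{problem}\label{pb:3}
Classify the continuous locality evaluators, and relate the evaluators in Speer's original sense by a group action.
\end{problem}

Problem~\ref{pb:2} asks for an analogue of the main theorem of perturbative renormalisation \cite{PS}. As in \cite{CK}, the answer will be a group of characters.

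\subsection{Principal parts and coproducts}

Our tool is a coproduct on fractions. It expands a fraction near a generic point of a linear subspace and takes the principal part, in the sense of Brion and Vergne \cite{BV}, in the normal variables.

For simple poles its formula is, up to signs, that of the parabolic restriction coproduct on Steinberg modules \cite{AMP,BCGP,PP}; see \cite[Appendix~A]{CRR} for the link between these modules and fractions. Related coproducts on cones and on germs appear in \cite{GPZ2} and \cite[\S6.3]{GPZ3}. We derive polynomiality from the coproduct by adapting the classical Hopf--Leray argument \cite{MM}. What we need in addition is that the coproduct extends to poles of any order, and that its first factor respects the order of every pole.

\subsection{Outline of the paper}

Section~\ref{sec:germs} constructs the coproduct. In Section~\ref{sec:poly} we prove that every subalgebra of fractions which is stable under it is a locality polynomial algebra (Theorem~\ref{thm:poly}). This applies to all fractions, to Feynman and Speer fractions, and to the fractions obeying any given bounds on the orders of their poles. These bases are obtained by choosing complements, and we do not describe them by words.

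Section~\ref{sec:gal} contains the main results. Problem~\ref{pb:2} is solved by Theorem~\ref{thm:torsor}:
\begin{quote}
\emph{For any two locality evaluators $\cE,\cE'$ on $\cM$, there is exactly one $g\in\Gal(\cM/\cM_+)$ which creates no new pole and satisfies $\cE'=\cE\circ g$.}
\end{quote}
The same group acts transitively for every stable subalgebra (Theorem~\ref{thm:trans}). Problem~\ref{pb:1} is solved by Theorem~\ref{thm:crit}: for an arbitrary set $\cS$, transitivity is equivalent to the polynomiality hypothesis of \cite{GPZ}. It fails for a set of four fractions (Counterexample~\ref{coex}).

Section~\ref{sec:app} solves Problem~\ref{pb:3} for all stable subalgebras (Corollary~\ref{coro:cont} and Theorem~\ref{thm:speer}).

\section{Meromorphic germs and their principal parts}\label{sec:germs}

After fixing notations, we define the principal part of a germ along a subspace. The only external result used in our proofs about germs is the decomposition \eqref{eq:BV}.

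\subsection{Spaces of germs}

Fix fields $\Bbbk\subseteq\R$ and $\Bbbk\subseteq\K\subseteq\C$. Linear forms have coefficients in $\Bbbk$, germs have coefficients in $\K$, and tensor products are over $\K$. The setting of \cite{GPZ} is $\Bbbk=\K=\Q$.

Let $\cL$ be the space of linear forms in variables $z_1,z_2,\dots$, with a positive definite $\Bbbk$-valued inner product $Q$. A {\bf subspace} is a finite-dimensional subspace of $\cL$. For $V\subseteq W$, the orthogonal complement of $V$ in $W$ is written $W\ominus V$. In examples, the $z_i$ are orthonormal.

Let $\cO(W)$ be the algebra of convergent power series in a basis of $W$. Let $\cM(W)$ be the algebra of quotients $h/P$, where $h\in\cO(W)$ and $P$ is a product of nonzero elements of $W$. Set
\[
\cM=\bigcup_W\cM(W),\qquad \cM_+=\bigcup_W\cO(W),\qquad \cM_+^U=\bigcup_{W\perp U}\cO(W).
\]
A nonzero linear form $L\in W$ is prime in $\cO(W)$, so each $f$ can be written as $h/P$ in lowest terms. We denote by $\ord_Lf$ the multiplicity of $L$ in $P$, and call $L$ a {\bf pole} of $f$ if $\ord_Lf>0$.

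Differentiation along a vector $v$ raises the order of every pole $L$ with $L(v)\neq0$. Hence $f$ lies in $\cM(U)$ if and only if its derivatives vanish along all vectors annihilated by $U$. It follows that there is a smallest such $U$, the {\bf dependence subspace} $\Dep(f)$. We write $f\perp g$ if $\Dep(f)\perp\Dep(g)$. A {\bf locality homomorphism} is a unital linear map which preserves $\perp$ and is multiplicative on orthogonal pairs.

A {\bf simplex fraction} is a germ $L_1^{-s_1}\cdots L_n^{-s_n}$ with linearly independent $L_i$ and integers $s_i\geq1$. Its {\bf supporting space} is the span of the $L_i$, and its {\bf p-order} is $\sum s_i$. Let $\cH_U^p$ be the span of the simplex fractions with supporting space $U$ and p-order $p$, with $\cH_0^0=\K$. Put $\cH_U=\bigoplus_p\cH_U^p$ and $\cH=\sum_U\cH_U$. A nonzero element $b$ of some $\cH^p_U$ is called {\bf homogeneous}, and we write $\Supp b=U$.

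Let $R(V)\subset\cM(V)$ be the algebra of quotients $q/P$ with $q$ a polynomial, graded by degree. Let $N(V)$ be the span of those $q/P$ for which the factors of $P$ do not span $V$. By \cite[Theorem~1 and Lemma~2]{BV}, the germ $1/P$ lies in $\cH_V$ whenever the factors of $P$ span $V$, and
\begin{equation}\label{eq:BV}
R(V)=\cH_V\oplus N(V).
\end{equation}
We denote by $\pr_V:R(V)\to\cH_V$ the corresponding projection.

\subsection{Principal parts along a subspace}

For $V\subseteq W$, consider the ring of formal series $\sum_{n\geq n_0}f_n$ with $f_n\in R(V)_n\otimes\cM(W\ominus V)$. Taylor expansion in the variables of $V$ is a homomorphism from $\cO(W)$ to this ring. It sends every nonzero $L\in W$ to a unit. This is clear if $L\in V$. Otherwise the orthogonal projection $\bar L$ of $L$ to $W\ominus V$ is nonzero, and the inverse is
\begin{equation}\label{eq:geom}
\sum_{n\geq0}(\bar L-L)^n\otimes\bar L^{-n-1}.
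\end{equation}
So the expansion extends to a homomorphism $\iota_V$ on $\cM(W)$. If $P_V$ is the product of the factors of $P$ lying in $V$, then
\begin{equation}\label{eq:first}
\text{the first tensor factors of $\iota_V(h/P)$ are of the form $q/P_V$, with $q$ a polynomial.}
\end{equation}
Since $\pr_V$ is graded and vanishes in positive degrees, we obtain a linear map
\[
\Delta_V=(\pr_V\otimes\id)\circ\iota_V:\cM(W)\longrightarrow\cH_V\otimes\cM(W\ominus V),
\]
the {\bf principal part along $V$}. It does not change when $W$ is enlarged.

\begin{lemma}\label{lem:Delta}
\begin{enumerate}
\item The map $\Delta_V$ is $\cM(W\ominus V)$-linear. We have $\Delta_0f=1\otimes f$, and $\Delta_Vf=\pr_V(f)\otimes1$ for $f\in R(V)$.
\item If the poles of $f$ lying in $V$ do not span $V$, then $\Delta_Vf=0$.
\item For $V\subseteq U$ we have $\Delta_V\cH_U^p\subseteq\bigoplus_{q+r=p}\cH_V^q\otimes\cH^r_{U\ominus V}$.
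\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds by construction, and (ii) follows from \eqref{eq:first}. For (iii), take a simplex fraction $\prod L_i^{-s_i}$ with supporting space $U$. By (ii) we may assume that a subfamily $(L_i)_{i\in I}$ is a basis of $V$. The projections $\bar L_j$, $j\notin I$, then form a basis of $U\ominus V$. By \eqref{eq:geom}, each second factor is a multiple of a simplex fraction involving all these $\bar L_j$. The total degree is preserved.
\end{proof}

For $\K=\Bbbk$, the following decomposition is contained in \cite[Theorems~2.11 and~5.3]{GPZ3} and \cite[Proposition~3.14]{GPZ}. We include a proof because we need the two supplements.

\begin{prop}\label{prop:dec}
Multiplication gives decompositions
\[
\cM(W)=\bigoplus_{U\subseteq W}\cO(W\ominus U)\otimes\cH_U,\qquad \cM=\bigoplus_U\cM_+^U\otimes\cH_U .
\]
Write $f_U$ for the components of $f$, and $\pi_+f=f_0$.
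\begin{enumerate}
\item Up to the order of the tensor factors, $f_V=(\id\otimes\pi_+)\Delta_Vf$.
\item For fixed $W$ and $P$, there is a finite expansion $h/P=\sum_jA_j(h)S_j$, valid for all $h\in\cO(W)$. Here $S_j$ is $1$ or a simplex fraction, and $A_j:\cO(W)\to\cO(W\ominus\Supp S_j)$ is a linear map built from finitely many restrictions and divided differences.
\end{enumerate}
\end{prop}

\begin{proof}
As $1/P\in\cH$, it is enough for spanning and for (ii) to treat $h/(L_1^{s_1}\cdots L_n^{s_n})$, where the $L_i$ form a basis of some $U$. Setting $L_1,\dots,L_n$ successively to zero gives $h=h_0+\sum L_ih_i$, where $h_0\in\cO(W\ominus U)$ and the $h_i$ are divided differences. Induction on $\sum s_i$ gives the expansion.

By Lemma~\ref{lem:Delta}, the map $\Delta_V$ sends $hS$ to $S\otimes h$ for $h\in\cO(W\ominus V)$ and $S\in\cH_V$. It kills $\cO(W\ominus U)\cH_U$ unless $V\subseteq U$. So multiplication is injective on each summand. In a relation $\sum f_U=0$, applying $\Delta_V$ for a maximal $V$ with $f_V\ne0$ gives a contradiction. Hence the sum is direct.

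Finally, if $V\subsetneq U$, the second factors of $\Delta_Vf_U$ lie in $\cO(W\ominus U)\cH_{U\ominus V}$, and are killed by $\pi_+$. This proves (i).
\end{proof}

In particular $\cH=\bigoplus\cH_U$, and $\Dep(b)=\Supp b$ for homogeneous $b$. We denote by $\epsilon:\cH\to\cH_0=\K$ the projection.

\subsection{Orders of poles and the coproduct}

Let $D$ be any function on the set of lines of $\cL$, with values in $\{0,1,2,\dots,\infty\}$. Put
\[
\cM_D=\{f\in\cM\mid \ord_Lf\leq D(\Bbbk L)\text{ for all }L\ne0\},\qquad \cH_{D,V}=\cH_V\cap\cM_D .
\]

\begin{prop}\label{prop:poles}
We have $\Delta_V\cM_D\subseteq\cH_{D,V}\otimes\cM$ and $\cM_D=\bigoplus_V\cM_+^V\otimes\cH_{D,V}$.
\end{prop}

\begin{proof}
The space $\cM_D$ is an $\cM_+$-module. By Proposition~\ref{prop:dec}(i), it therefore suffices to show that $\Delta_Vf\in\cH_{D,V}\otimes\cM(W\ominus V)$ for $f\in\cM_D\cap\cM(W)$ and $V\subseteq W$. We use induction on $\dim W$.

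Let $V\neq W$ and write $f$ in lowest terms. By \eqref{eq:first}, the first factors of $\iota_Vf$ lie in $R(V)\cap\cM_D$. The induction hypothesis for $V$ and Lemma~\ref{lem:Delta}(i) show that $\pr_V$ maps them into $\cH_{D,V}$, as required.

It follows that $f_V\in\cM_D$ for all $V\neq W$. Hence $f_W=f-\sum_{V\ne W}f_V$ lies in $\cH_{D,W}$, and $\Delta_Wf=f_W\otimes1$ settles the case $V=W$.
\end{proof}

Define the {\bf coproduct} $\Delta:\cH\to\cH\otimes\cH$ by $\Delta=\sum_V\Delta_V$. By Lemma~\ref{lem:Delta}(ii), only finitely many terms are nonzero on a given element. We write $\Delta S=\sum S'\otimes S''$ with homogeneous factors. By Lemma~\ref{lem:Delta},
\begin{equation}\label{eq:counit}
(\epsilon\otimes\id)\Delta=\id=(\id\otimes\epsilon)\Delta .
\end{equation}

\begin{prop}\label{prop:mult}
If $a\in\cH_{U_1}$, $b\in\cH_{U_2}$ and $U_1\perp U_2$, then $\Delta(ab)=\Delta(a)\Delta(b)$.
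\end{prop}

\begin{proof}
We may take simplex fractions. If $\Delta_V(ab)\neq0$, then $V$ is spanned by poles of $ab$, so $V=V_1\oplus V_2$ with $V_i=V\cap U_i$. For any $V$ of this form, the orthogonal projection to $V$ restricts on $U_i$ to the projection to $V_i$. Hence $\iota_V(ab)=\iota_{V_1}(a)\,\iota_{V_2}(b)$.

Now $\cH_{V_1}\cH_{V_2}\subseteq\cH_V$, while $N(V_1)R(V_2)$ and $R(V_1)N(V_2)$ lie in $N(V)$. So $\pr_V(xy)=\pr_{V_1}(x)\pr_{V_2}(y)$ for $x\in R(V_1)$ and $y\in R(V_2)$. This gives $\Delta_V(ab)=\Delta_{V_1}(a)\Delta_{V_2}(b)$, and we sum over $V_1$ and $V_2$.
\end{proof}

\begin{ex}\label{ex:simple}
Let $L_1,\dots,L_n$ be linearly independent. For $I\subseteq\{1,\dots,n\}$, let $L_j^I$ be the component of $L_j$ orthogonal to all $L_i$, $i\in I$. Then
\[
\Delta\Big(\frac1{L_1\cdots L_n}\Big)=\sum_I\frac1{\prod_{i\in I}L_i}\otimes\frac1{\prod_{j\notin I}L_j^I}.
\]
\end{ex}

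\section{Locality polynomial algebras of fractions}\label{sec:poly}

In this section we show that stability under the coproduct forces a subalgebra of fractions to be a locality polynomial algebra.

\subsection{Graded and stable subalgebras}

\begin{defn}
A {\bf graded subalgebra} is a subspace $\cB=\bigoplus_{U,p}\cB_U^p$ of $\cH$, with $\cB_U^p\subseteq\cH_U^p$, which contains $1$ and is closed under products of orthogonal homogeneous elements. It is {\bf stable} if $\Delta\cB\subseteq\cB\otimes\cH$. Its {\bf algebra of germs} is
\[
\cA(\cB)=\bigoplus_U\cM_+^U\otimes\cB_U,\qquad\text{where }\cB_U=\bigoplus_p\cB_U^p .
\]
\end{defn}

By Proposition~\ref{prop:dec},
\begin{equation}\label{eq:local}
\cA(\cB)\cap\cM(W)=\bigoplus_{U\subseteq W}\cO(W\ominus U)\otimes\cB_U .
\end{equation}
So a product of two orthogonal germs of $\cA(\cB)$ is a sum of terms $(h_1b_1)(h_2b_2)$, with $h_i$ holomorphic, $b_i\in\cB$ homogeneous, and all four factors pairwise orthogonal. Thus $\cA(\cB)$ is closed under orthogonal products, and multiplicativity of a linear map can be tested on such terms.

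For a set $\cS$ of simplex fractions, let $\cB(\cS)$ be the span of $1$ and of the products of pairwise orthogonal elements of $\cS$. This is a graded subalgebra. The algebras $\cA(\cB(\cS))$ are those studied in \cite{GPZ}.

\begin{prop}\label{prop:stable}
The following are stable graded subalgebras:
\begin{enumerate}
\item $\cH_D=\cH\cap\cM_D$ for any $D$, with $\cA(\cH_D)=\cM_D$; in particular $\cH$, with $\cA(\cH)=\cM$;
\item $\cB(\cS)$, whenever $\cS\cup\{1\}$ is closed under lowering exponents, possibly to zero.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Orthogonal germs have no common pole, so $\cH_D$ is closed under orthogonal products. The homogeneous parts of a rational function $q/P$ again have denominator $P$, so $\cH_{D,V}$ is graded by p-order. The rest follows from Proposition~\ref{prop:poles} and Lemma~\ref{lem:Delta}(iii).

(ii) Let $\prod L_i^{-s_i}\in\cS$ and let $V$ have basis $(L_i)_{i\in I}$. For a polynomial $q$ on $V$, the germ $\pr_V(q\prod_{i\in I}L_i^{-s_i})$ is a combination of fractions $\prod_{i\in I}L_i^{-t_i}$ with $1\leq t_i\leq s_i$, because all other monomials lie in $N(V)$. So $\Delta\cS\subseteq\cB(\cS)\otimes\cH$, and Proposition~\ref{prop:mult} concludes.
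\end{proof}

\begin{remark}\label{rk:feyn}
Put $z_J=\sum_{i\in J}z_i$. A {\bf Feynman fraction} is a simplex fraction $\prod z_{J_i}^{-s_i}$. It is a {\bf Speer fraction} if the sets $J_i$ form a chain. Both classes satisfy (ii).

Whether they generate the same algebra of germs is left open in \cite[Remark~4.11]{GPZ}. They do not. The supporting space of an orthogonal product of Speer fractions is spanned by forms $z_J$ with pairwise disjoint $J$. The plane spanned by $z_1+z_2$ and $z_2+z_3$ contains no other nonzero $z_J$, so it is not of this kind. By Proposition~\ref{prop:dec}, the Feynman fraction $1/((z_1+z_2)(z_2+z_3))$ lies outside the Speer algebra.
\end{remark}

\subsection{Locality polynomial bases}

Let $X\subset\cB$ be a set of nonconstant homogeneous elements. A {\bf locality monomial} in $X$ is the product of a finite, possibly empty, set of pairwise orthogonal elements of $X$. We call $X$ a {\bf locality polynomial basis} of $\cB$ if these monomials form a linear basis of $\cB$.

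Let $\cB^{\dec}$ be the span of the products of two nonconstant orthogonal homogeneous elements of $\cB$. Put $I(\cB)=\cB/(\K+\cB^{\dec})$, a space graded by supporting space and p-order. If $X$ maps to a basis of $I(\cB)$, then the locality monomials in $X$ span $\cB$, by induction on the dimension of the supporting space.

\begin{theorem}\label{thm:poly}
Let $\cB$ be a stable graded subalgebra. Choose a set $X\subset\cB$ of homogeneous elements mapping to a basis of the image of $\cB$ in $I(\cH)$. Complete it by a set $Y\subset\cH$ of homogeneous elements so that $Z=X\sqcup Y$ maps to a basis of $I(\cH)$. Then $Z$ is a locality polynomial basis of $\cH$, and $X$ is a locality polynomial basis of $\cB$.
\end{theorem}

\begin{proof}
For $x\in Z$, let $\xi_x$ be the linear form on $\cH$ which kills $\K+\cH^{\dec}$ and satisfies $\xi_x(y)=\delta_{xy}$ for $y\in Z$. Put $\partial_x=(\xi_x\otimes\id)\Delta$. These operators have three properties.

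First, $\xi_x(ab)=\xi_x(a)\epsilon(b)+\epsilon(a)\xi_x(b)$ for orthogonal homogeneous $a,b$. So Proposition~\ref{prop:mult} and Eq.~\eqref{eq:counit} give
\[
\partial_x(ab)=\partial_x(a)\,b+a\,\partial_x(b).
\]
Second, only $\Delta_V$ with $V=\Supp x$ contributes to $\partial_x$. By Lemma~\ref{lem:Delta}, it follows that
\[
\partial_xy=\delta_{xy}\qquad\text{for $y\in Z$ with }\dim\Supp y\leq\dim\Supp x .
\]
Third, for $y\in Y$ the form $\xi_y$ vanishes on $\cB$. Since $\cB$ is stable, $\partial_y\cB=0$.

Suppose there is a nontrivial linear relation $F=0$ among the locality monomials in $Z$, and take one of least degree. Among the elements of $Z$ occurring in $F$, choose $x$ with supporting space of largest dimension. Write $F=xF_1+F_0$, where $x$ occurs in neither $F_0$ nor $F_1$. Applying $\partial_x$ gives the nontrivial relation $F_1=0$ of smaller degree, a contradiction. So $Z$ is a locality polynomial basis of $\cH$.

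Now expand $b\in\cB$ in this basis, and suppose that some element of $Y$ occurs. Among those which occur, choose $y$ with supporting space of largest dimension, and write $b=yF_1+F_0$ as before. The operator $\partial_y$ kills $b$, every element of $X$, and every other element of $Y$ which occurs. Hence $F_1=0$, a contradiction. So the locality monomials in $X$ span $\cB$.
\end{proof}

A {\bf character} of $\cB$ is a unital linear form $\cB\to\K$ which is multiplicative on orthogonal pairs.

\begin{coro}\label{coro:char}
With the notations of Theorem~\ref{thm:poly}, the characters of $\cB$ correspond bijectively to the functions $X\to\K$, and each of them extends to $\cH$. For every nonzero $b\in\cH$ there is a character $\chi$ of $\cH$ with $\chi(b)\neq0$.
\end{coro}

\begin{proof}
Values on a locality polynomial basis can be prescribed freely. A nonzero polynomial does not vanish identically over the infinite field $\K$.
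\end{proof}

\section{Locality Galois actions on generalised evaluators}\label{sec:gal}

We recall the locality Galois group, construct its canonical subgroup, and then characterise transitivity. Throughout, $\cB$ is a graded subalgebra and $\cA=\cA(\cB)$.

\subsection{Evaluators and the locality Galois group}

A {\bf locality generalised evaluator} on $\cA$, or {\bf locality evaluator} for short, is a linear form $\cE:\cA\to\K$ which is multiplicative on orthogonal pairs and satisfies $\cE(h)=h(0)$ for $h\in\cM_+$. Let $E(\cA)$ be the set of these. By Eq.~\eqref{eq:local}, they correspond bijectively to the characters $\chi$ of $\cB$ through
\begin{equation}\label{eq:Echi}
\cE_\chi(hb)=h(0)\chi(b),\qquad h\in\cM_+^U,\ b\in\cB_U .
\end{equation}
The minimal subtraction evaluator is $\MS=\cE_\epsilon$.

\begin{remark}
In \cite{GPZ}, germs have rational coefficients while evaluators may take complex values. For transitivity the two fields must agree, since $\MS\circ g$ takes values in the coefficient field. Complex valued evaluators are covered by the choice $\Bbbk=\Q$, $\K=\C$.
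\end{remark}

Write $f=\sum h_ib_i$ with linearly independent homogeneous $b_i$ and $0\neq h_i\in\cM_+^{\Supp b_i}$. The {\bf p-residue} of $f$ is the sum of the $h_i(0)b_i$ over the terms of largest p-order. The {\bf d-residue} is the same sum over the terms whose supporting space has largest dimension. Following \cite[Definition~3.13]{GPZ}, the {\bf locality Galois group} $\Gal(\cA/\cM_+)$ consists of the locality automorphisms of $\cA$ which fix $\cM_+$ pointwise and preserve $\cB$ and both residues. It acts on $E(\cA)$ by composition.

Call a locality homomorphism $\varphi:\cB\to\cB$ {\bf unipotent} if
\[
\varphi(b)-b\in\sum_{V\subsetneq U,\ q<p}\cB_V^q\qquad\text{for all }b\in\cB_U^p .
\]
It extends to $\cA$ by $\tilde\varphi(hb)=h\varphi(b)$, for $h\in\cM_+^U$ and $b\in\cB_U$. Then $\cE_\chi\circ\tilde\varphi=\cE_{\chi\circ\varphi}$. The next lemma is \cite[Theorem~3.15]{GPZ} in the present generality.

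\begin{lemma}\label{lem:red}
The group $\Gal(\cA/\cM_+)$ consists of the maps $\tilde\varphi$ with $\varphi$ unipotent.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:local}, $\tilde\varphi$ preserves each $\cA\cap\cM(W)$ and is a locality homomorphism. The map $\id-\tilde\varphi$ lowers both the p-order and the supporting space. So $\tilde\varphi$ preserves the residues, and it has the inverse
\begin{equation}\label{eq:inv}
\tilde\varphi^{-1}=\sum_{n\geq0}(\id-\tilde\varphi)^n ,
\end{equation}
a finite sum on each $\cA\cap\cM(W)$. The inverse preserves these spaces, so it is a locality homomorphism too.

Conversely, let $g\in\Gal(\cA/\cM_+)$ and $b\in\cB_U^p$. Every linear form orthogonal to $U$ is fixed by $g$, hence orthogonal to $g(b)$. So $\Dep g(b)\subseteq U$. Since $g(b)\in\cB$ has the same residues as $b$, the restriction of $g$ to $\cB$ is unipotent. Finally $g(hb)=hg(b)$ for $h\in\cM_+^U$.
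\end{proof}

\subsection{The locality renormalisation group}

\begin{defn}
The {\bf locality renormalisation group} $\Ren^Q$ consists of those $g\in\Gal(\cM/\cM_+)$ which {\bf create no new pole}: for every $f\in\cM$, each pole of $g(f)$ is a pole of $f$.
\end{defn}

This set is closed under composition, and under inversion by Eq.~\eqref{eq:inv}. For characters $\chi,\chi'$ of $\cH$, put
\[
\varphi_\chi=(\id\otimes\chi)\Delta,\qquad \chi*\chi'=(\chi\otimes\chi')\Delta=\chi\circ\varphi_{\chi'} .
\]

\begin{theorem}\label{thm:torsor}
The group $\Ren^Q$ acts simply transitively on $E(\cM)$. The unique $g\in\Ren^Q$ with $\MS\circ g=\cE_\chi$ is $\tilde\varphi_\chi$. Moreover:
\begin{enumerate}
\item $\Ren^Q$ preserves $\cA(\cB)$ for every stable $\cB$, and $\ord_Lg(f)=\ord_Lf$ for all $g\in\Ren^Q$, $f\in\cM$ and $L\neq0$;
\item $\varphi_\chi\circ\varphi_{\chi'}=\varphi_{\chi*\chi'}$, and $\Delta$ is coassociative.
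\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} By Proposition~\ref{prop:mult}, $\varphi_\chi$ is multiplicative on orthogonal pairs. For $b\in\cH_U^p$, the term $\Delta_Ub$ contributes $b$. By Lemma~\ref{lem:Delta}(iii), the other terms have smaller supporting space and smaller p-order. So $\varphi_\chi$ is unipotent, and $\epsilon\circ\varphi_\chi=\chi$ by Eq.~\eqref{eq:counit}.

By definition, $\varphi_\chi$ preserves every stable $\cB$. Hence $\tilde\varphi_\chi$ preserves every $\cM_D$, by Proposition~\ref{prop:stable}. Taking $D(\Bbbk L)=\ord_Lf$ shows that $\tilde\varphi_\chi$ raises the order of no pole of $f$. In particular $\tilde\varphi_\chi\in\Ren^Q$.

\smallskip
\emph{Uniqueness.} Let $g=\tilde\varphi\in\Ren^Q$ and $\chi=\epsilon\circ\varphi$. We show that $\chi$ determines the component $g(S)_V$, for every simplex fraction $S=\prod L_i^{-s_i}$ with supporting space $U$ and every $V\subseteq U$.

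Let $\cK_V$ be the span of the germs whose poles lying in $V$ do not span $V$. Then $g(\cK_V)\subseteq\cK_V$, because $g$ creates no new pole. By Lemma~\ref{lem:Delta}(ii) and Proposition~\ref{prop:dec}(i), we get $g(f)_V=0$ for $f\in\cK_V$. On the other hand, for $a\in\cH_V$ and $b\in\cH_{U\ominus V}$, unipotence gives
\[
g(ab)_V=\big(\varphi(a)\varphi(b)\big)_V=\chi(b)\,a .
\]
It therefore suffices to prove that
\begin{equation}\label{eq:split}
S\in\cH_V\cH_{U\ominus V}+\cK_V .
\end{equation}
If $S\notin\cK_V$, then some subfamily $(L_i)_{i\in I}$ is a basis of $V$. For $j\notin I$, write $L_j=\bar L_j+\sum_{i\in I}c_{ji}L_i$ with $\bar L_j\in U\ominus V$, so that
\[
\frac1{L_j}=\frac1{\bar L_j}-\sum_{i\in I}c_{ji}\frac{L_i}{L_j\bar L_j}.
\]
Consider the fractions
\[
\prod_{i\in I}L_i^{-a_i}\prod_{j\notin I}L_j^{-b_j}\bar L_j^{-e_j},\qquad a_i,b_j,e_j\geq0,\quad b_j+e_j\geq1,
\]
of which $S$ is one. If some $a_i$ is zero, such a fraction lies in $\cK_V$. If all $a_i$ are positive and all $b_j$ are zero, it lies in $\cH_V\cH_{U\ominus V}$. Otherwise the identity above rewrites it in terms of fractions of the same kind with smaller $\sum a_i+\sum b_j$. Induction proves \eqref{eq:split}.

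Thus $g\mapsto\MS\circ g$ is a bijection from $\Ren^Q$ to $E(\cM)$, which is simple transitivity.

\smallskip
\emph{The supplements.} We have seen that elements of $\Ren^Q$ preserve $\cA(\cB)$ for stable $\cB$ and raise no order. Applying the latter to $g^{-1}$ gives the equality in (i).

For (ii), the element $\tilde\varphi_\chi\tilde\varphi_{\chi'}$ of $\Ren^Q$ sends $\MS$ to $\cE_{\chi*\chi'}$. By uniqueness it equals $\tilde\varphi_{\chi*\chi'}$. Hence $*$ is associative on characters. By Corollary~\ref{coro:char}, tensor products of characters separate the elements of $\cH^{\otimes3}$. So $\Delta$ is coassociative.
\end{proof}

Together with Example~\ref{ex:simple}, the theorem gives the transformation on simple poles explicitly:
\[
\varphi_\chi\Big(\frac1{L_1\cdots L_n}\Big)=\sum_I\chi\Big(\frac1{\prod_{j\notin I}L_j^I}\Big)\frac1{\prod_{i\in I}L_i}.
\]

\begin{theorem}\label{thm:trans}
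Let $\cB$ be stable. Then $\Ren^Q$ acts on $\cA=\cA(\cB)$ by elements of $\Gal(\cA/\cM_+)$, and this action is transitive on $E(\cA)$. This applies to every $\cM_D$, and to the algebras generated by Feynman fractions and by Speer fractions.
\end{theorem}

\begin{proof}
Each $\varphi_\chi$ restricts to a unipotent map of $\cB$, so the first assertion follows from Lemma~\ref{lem:red}. By Corollary~\ref{coro:char}, any character of $\cB$ extends to a character $\chi$ of $\cH$. The corresponding evaluator is the restriction of $\MS\circ\tilde\varphi_\chi$ to $\cA$. The examples are stable by Proposition~\ref{prop:stable} and Remark~\ref{rk:feyn}.
\end{proof}

\begin{remark}
By uniqueness, $\cE_\chi\in E(\cM)$ is invariant under an isometry of $\cL$ if and only if $\tilde\varphi_\chi$ commutes with that isometry. Such invariance is not automatic, since $\chi(1/z_1)$ and $\chi(1/z_2)$ can be chosen freely. So the symmetry in \cite[Proposition~5.6]{GPZ} has to be imposed as a separate condition.
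\end{remark}

\subsection{A criterion for transitivity}

We now drop the stability assumption.

\begin{theorem}\label{thm:crit}
For any graded subalgebra $\cB$, the following are equivalent:
\begin{enumerate}
\item $\Gal(\cA/\cM_+)$ acts transitively on $E(\cA)$;
\item $\cB$ has a locality polynomial basis;
\item every set $X\subset\cB$ of homogeneous elements mapping to a basis of $I(\cB)$ is a locality polynomial basis.
\end{enumerate}
\end{theorem}

For $\cB=\cB(\cS)$, the set $X$ in (iii) can be chosen inside $\cS$. So the hypothesis of \cite[Theorem~5.7]{GPZ} is necessary as well as sufficient.

\begin{proof}
Clearly (iii) implies (ii). The implication from (ii) to (i) is the argument of \cite{GPZ}: given a character $\chi$, the assignment $x\mapsto x+\chi(x)$ on a locality polynomial basis extends to a unipotent $\varphi$ with $\epsilon\circ\varphi=\chi$.

Assume (i), and let $X$ be as in (iii). In the ordinary polynomial ring $\K[t_x\mid x\in X]$, let $\cP$ be the span of the monomials $t_{x_1}\cdots t_{x_r}$ with pairwise orthogonal $x_i$. Grade $\cP$ by $\Supp x_1\oplus\dots\oplus\Supp x_r$. The substitution $\pi:\cP\to\cB$, $t_x\mapsto x$, is graded and surjective. We must show that it is injective.

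Suppose not, and take $0\ne F\in\cP_U\cap\ker\pi$ with $\dim U$ minimal. As $X$ is independent in $I(\cB)$, every monomial of $F$ has degree at least two. Choose a variable $t_y$ occurring in $F$. Then $F_1=\partial F/\partial t_y$ is a nonzero element of $\cP_{U\ominus\Supp y}$, so $\pi F_1\neq0$ by minimality. By Corollary~\ref{coro:char}, there is a character $\chi$ of $\cB$ with $\chi(\pi F_1)\ne0$. In other words, $F_1$ does not vanish at the point $c=(\chi(x))_{x\in X}$.

By (i) and Lemma~\ref{lem:red}, there is a unipotent $\psi$ with $\chi\circ\psi=\epsilon$. For each $x\in X$, choose
\[
G_x\in t_x+\sum_{V\subsetneq\Supp x}\cP_V\qquad\text{with }\pi G_x=\psi(x).
\]
Let $\widehat F$ be obtained from $F$ by substituting $G_x$ for $t_x$. Then $\widehat F-F$ lies in $\sum_{V\subsetneq U}\cP_V$, and $\pi\widehat F=\psi(\pi F)=0$. By minimality, $\widehat F=F$.

Each $G_x$ vanishes at $c$, because $G_x(c)=\chi(\psi(x))=\epsilon(x)=0$. So $F=\widehat F$ is a linear combination of products of at least two polynomials vanishing at $c$. All first derivatives of $F$ therefore vanish at $c$. This contradicts $F_1(c)\neq0$.
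\end{proof}

\begin{coex}\label{coex}
Let $\cS$ consist of
\[
a=\frac1{z_1},\qquad b=\frac1{z_2},\qquad c=\frac1{z_1z_3},\qquad d=\frac1{z_2z_3}.
\]
The algebra $\cB(\cS)$ has the linear basis $1,a,b,c,d,ab,ad$, and $ad=bc$. So (iii) fails, and the action is not transitive.

This can also be seen directly. Let $\varphi$ be unipotent, with $\varphi(a)=a+\alpha$. In the equation $\varphi(a)\varphi(d)=\varphi(b)\varphi(c)$, the component supported on the span of $z_2,z_3$ reads $\alpha d=0$. So every evaluator in the orbit of $\MS$ vanishes on $a$. But evaluation at $z_1=z_2=z_3=1$ is a character of $\cB(\cS)$ which takes the value $1$ on $a$.
\end{coex}

\section{Continuous evaluators and analytic renormalisation}\label{sec:app}

In this section $\K$ is $\R$ or $\C$. We first treat continuous locality evaluators, and then Speer's evaluators.

\subsection{Automatic continuity}

We write $f_n\to0$ in $\cM$ if there are $W$ and a product $P$ of nonzero elements of $W$ such that the germs $Pf_n$ lie in $\cO(W)$ and tend to zero uniformly on a common complex neighbourhood of the origin. A linear map is {\bf continuous} if it preserves null sequences.

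By the Cauchy estimates, restrictions and divided differences preserve uniform convergence near the origin. So the operators $A_j$ of Proposition~\ref{prop:dec}(ii) are continuous, and any common denominator $P$ may be used to test convergence. This is the notion of convergence in Speer's continuity axiom, and it is sequential convergence in the Silva spaces of \cite{DPS}.

\begin{coro}\label{coro:cont}
Let $\cB$ be stable. Every locality evaluator on $\cA(\cB)$ is continuous. Hence the continuous locality evaluators are exactly the restrictions of the forms $\MS\circ g$ with $g\in\Ren^Q$. They are freely parametrised by their values on a locality polynomial basis of $\cB$.
\end{coro}

\begin{proof}
By Corollary~\ref{coro:char}, we may assume that $\cB=\cH$. Proposition~\ref{prop:dec}(ii) and Eq.~\eqref{eq:Echi} give $\cE_\chi(h/P)=\sum_jA_j(h)(0)\,\chi(S_j)$, which is continuous in $h$. The rest follows from Theorem~\ref{thm:trans} and Corollary~\ref{coro:char}.
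\end{proof}

The spaces of germs with prescribed linear poles in \cite{DPS} are of the form $\cM_D$, with $\Bbbk=\K=\R$ and $D$ taking the values $0$ and $\infty$. So Corollary~\ref{coro:cont} gives the classification asked for there, for every set of poles.

\subsection{Speer's generalised evaluators}

Assume that the $z_i$ are orthonormal, and let $\Sigma$ be the group of permutations moving finitely many of them. Let $\cB$ be a $\Sigma$-invariant graded subalgebra.

\begin{defn}
A {\bf Speer evaluator} on $\cA(\cB)$ is a continuous $\Sigma$-invariant linear form $\lambda$ such that $\lambda(h)=h(0)$ for $h\in\cM_+$, and $\lambda(f_1f_2)=\lambda(f_1)\lambda(f_2)$ whenever $f_1$ and $f_2$ depend on disjoint sets of the variables $z_i$.
\end{defn}

Speer's own domain \cite{Sp} is $\cM_D$, where $D$ equals $1$ on the lines spanned by the forms $z_J$ and $0$ elsewhere. The choice $\K=\R$ accounts for a reality condition.

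The form $\MS$ is a Speer evaluator. In general a Speer evaluator need not be multiplicative on all orthogonal pairs \cite[\S5.2]{GPZ}, and then it is not in the orbit of $\MS$ under the locality Galois group. We therefore let the transformations act on the holomorphic numerators as well.

Let $\lambda$ be a Speer evaluator on $\cM$, let $h\in\cO(W)$, and let $S\in\cH$ with $\Dep(S)\perp W$. Use a basis $u=(u_1,\dots,u_m)$ of $W$ as coordinates, and put $h_a(u)=h(u+a)$ for small $a\in\K^m$. Define
\begin{equation}\label{eq:star}
(h\star_\lambda S)(a)=\lambda(h_aS)=\sum_\alpha\lambda(u^\alpha S)\,\frac{\partial^\alpha h(a)}{\alpha!}.
\end{equation}
The second equality holds by continuity. The first shows that the definition does not depend on $W$ or $u$.

For each $r>0$ we have $r^{-|\alpha|}u^\alpha S\to0$ as $|\alpha|\to\infty$, so $|\lambda(u^\alpha S)|\leq C_rr^{|\alpha|}$. By the Cauchy estimates, $h\star_\lambda S$ is thus an element of $\cO(W)$ which depends continuously on $h$. Also $h\star_\lambda1=h$. We define a linear map $T_\lambda:\cM\to\cM$ by
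\begin{equation}\label{eq:T}
T_\lambda(hS)=\sum(h\star_\lambda S'')\,S',\qquad h\in\cM_+^U,\ S\in\cH_U .
\end{equation}
If $\lambda=\cE_\chi$, then $h\star_\lambda S''=\chi(S'')h$, so $T_\lambda=\tilde\varphi_\chi$. In particular $T_{\MS}=\id$.

\begin{lemma}\label{lem:T}
The map $T_\lambda$ is bijective and $\MS\circ T_\lambda=\lambda$. Both $T_\lambda$ and its inverse
\begin{enumerate}
\item fix $\cM_+$ pointwise, and preserve both residues, each $\cM(W)$, and each $\cA(\cB)$ with $\cB$ stable;
\item are continuous and commute with $\Sigma$;
\item are multiplicative on germs in disjoint sets of variables.
\end{enumerate}
\end{lemma}

\begin{proof}
In Eq.~\eqref{eq:T}, the term coming from $\Delta_U$ is $hS$. All other terms have smaller supporting space and p-order. The term coming from $\Delta_0$ is $h\star_\lambda S$, whose value at zero is $\lambda(hS)$. This gives $\MS\circ T_\lambda=\lambda$, and (i) for $T_\lambda$.

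Continuity follows from Proposition~\ref{prop:dec}(ii) and the continuity of $h\mapsto h\star_\lambda S''$. The construction uses only $Q$ and $\lambda$, so it commutes with $\Sigma$.

For (iii), by Eq.~\eqref{eq:local} it suffices to treat $h_1S_1$ and $h_2S_2$, where $h_1,S_1$ involve one set of variables and $h_2,S_2$ a disjoint one. Eq.~\eqref{eq:star} gives
\[
(h_1h_2)\star_\lambda(S_1''S_2'')=(h_1\star_\lambda S_1'')(h_2\star_\lambda S_2''),
\]
and we apply Proposition~\ref{prop:mult}.

On $\cM(W)$, the inverse of $T_\lambda$ is $\sum_{n\leq\dim W}(\id-T_\lambda)^n$. It inherits (i) and (ii). It inherits (iii) because it preserves each $\cM(W)$.
\end{proof}

\begin{theorem}\label{thm:speer}
The maps $T_\lambda$, where $\lambda$ runs through the Speer evaluators on $\cM$, form a group $\Ren^{\mathrm{Sp}}$. It acts simply transitively on the Speer evaluators on $\cM$. For every stable $\Sigma$-invariant $\cB$, it acts transitively on the Speer evaluators on $\cA(\cB)$. In particular, every evaluator on Speer's own domain is of the form $\MS\circ T$ with $T\in\Ren^{\mathrm{Sp}}$.
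\end{theorem}

\begin{proof}
By Lemma~\ref{lem:T}, composition with $T_\mu^{\pm1}$ preserves Speer evaluators. Let $\nu=\lambda\circ T_\mu$. By Eq.~\eqref{eq:star}, the operation $\star_\mu$ commutes with small translations of $h$. Hence
\[
(h\star_\nu S)(a)=\lambda\big(T_\mu(h_aS)\big)=\sum\lambda\big((h\star_\mu S'')_a\,S'\big)=\sum\big((h\star_\mu S'')\star_\lambda S'\big)(a).
\]
By Theorem~\ref{thm:torsor}(ii), the two iterated coproducts of $S$ agree; write them as $\sum S'\otimes S''\otimes S'''$. Then $T_\nu(hS)$ and $T_\lambda T_\mu(hS)$ both equal
\[
\sum\big((h\star_\mu S''')\star_\lambda S''\big)\,S' .
\]
Thus $T_\lambda T_\mu=T_{\lambda\circ T_\mu}$. Taking $\lambda=\MS\circ T_\mu^{-1}$ gives $T_\lambda=T_\mu^{-1}$. So $\Ren^{\mathrm{Sp}}$ is a group, and it acts simply transitively because $\MS\circ T_\lambda=\lambda$.

It remains to extend a Speer evaluator $\lambda$ from $\cA(\cB)$ to $\cM$. The stabiliser of a subspace $U$ in $\Sigma$ permutes the finitely many variables occurring in $U$, so it acts on $\cH_U^p$ through a finite group. By Maschke's theorem, we can choose invariant complements of $\cB_U^p\cap\cH^{\dec}$ in $\cB_U^p$, and of $\cB_U^p+(\cH^{\dec}\cap\cH^p_U)$ in $\cH_U^p$. We do so for one $U$ in each $\Sigma$-orbit, and transport the choice along the orbit. Taking bases of these complements, we obtain sets $X$ and $Y$ as in Theorem~\ref{thm:poly} whose spans are $\Sigma$-invariant.

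Let $\rho:\cH\to\cB$ be the locality homomorphism which fixes $X$ and kills $Y$. It is graded, commutes with $\Sigma$, and is the identity on $\cB$. Extend it to $\tilde\rho:\cM\to\cA(\cB)$ by $\tilde\rho(hS)=h\rho(S)$ for $h\in\cM_+^U$ and $S\in\cH_U$. By Proposition~\ref{prop:dec}, the map $\tilde\rho$ is a continuous locality homomorphism which does not enlarge dependence subspaces. It commutes with $\Sigma$ and is the identity on $\cA(\cB)$. So $\lambda\circ\tilde\rho$ is a Speer evaluator on $\cM$ extending $\lambda$, and $\lambda$ is the restriction of $\MS\circ T_{\lambda\circ\tilde\rho}$ to $\cA(\cB)$.
\end{proof}

\begin{thebibliography}{BCGP}

\bibitem[AMP]{AMP} A.~Ash, J.~Miller and P.~Patzt, Hopf algebras, Steinberg modules, and the unstable cohomology of $SL_n(\mathbb Z)$ and $GL_n(\mathbb Z)$, arXiv:2404.13776.

\bibitem[BeV]{BeV} N.~Berline and M.~Vergne, Local Euler--Maclaurin formula for polytopes, \emph{Mosc. Math. J.} {\bf 7} (2007), 355--386.

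\bibitem[BV]{BV} M.~Brion and M.~Vergne, Arrangement of hyperplanes I: Rational functions and Jeffrey--Kirwan residue, \emph{Ann. Sci. \'Ecole Norm. Sup.} {\bf 32} (1999), 715--741; arXiv:math/9903178.

\bibitem[BCGP]{BCGP} F.~Brown, M.~Chan, S.~Galatius and S.~Payne, Hopf algebras in the cohomology of $\mathcal A_g$, $GL_n(\mathbb Z)$, and $SL_n(\mathbb Z)$, preprint, 2024.

\bibitem[CRR]{CRR} S.~Charlton, D.~Radchenko and D.~Rudenko, Multiple polylogarithms and the Steinberg module, arXiv:2505.02202.

\bibitem[CGPZ]{CGPZ} P.~Clavier, L.~Guo, S.~Paycha and B.~Zhang, An algebraic formulation of the locality principle in renormalisation, \emph{Eur. J. Math.} {\bf 5} (2019), 356--394.

\bibitem[CK]{CK} A.~Connes and D.~Kreimer, Renormalization in quantum field theory and the Riemann--Hilbert problem I, \emph{Comm. Math. Phys.} {\bf 210} (2000), 249--273.

\bibitem[DPS]{DPS} R.~Dahmen, S.~Paycha and A.~Schmeding, A topological splitting of the space of meromorphic germs in several variables and continuous evaluators, arXiv:2206.13993.

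\bibitem[GPZ]{GPZ} L.~Guo, S.~Paycha and B.~Zhang, Locality Galois groups of meromorphic germs in several variables, arXiv:2301.02300. Statement numbers refer to the arXiv version.

\bibitem[GPZ2]{GPZ2} L.~Guo, S.~Paycha and B.~Zhang, Algebraic Birkhoff factorization and the Euler--Maclaurin formula on cones, \emph{Duke Math. J.} {\bf 166} (2017), 537--571.

\bibitem[GPZ3]{GPZ3} L.~Guo, S.~Paycha and B.~Zhang, A conical approach to Laurent expansions for multivariate meromorphic germs with linear poles, \emph{Pacific J. Math.} {\bf 307} (2020), 159--196; arXiv:1501.00426.

\bibitem[MM]{MM} J.~Milnor and J.~Moore, On the structure of Hopf algebras, \emph{Ann. of Math.} {\bf 81} (1965), 211--264.

\bibitem[PP]{PP} U.~Pal and S.~Payne, The Quillen and sharbly Hopf algebra structures on Steinberg homology coincide, arXiv:2609.38735.

\bibitem[PS]{PS} G.~Popineau and R.~Stora, A pedagogical remark on the main theorem of perturbative renormalization theory, \emph{Nuclear Phys. B} {\bf 912} (2016), 70--78.

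\bibitem[Sp]{Sp} E.~Speer, Analytic renormalization, \emph{J. Math. Phys.} {\bf 9} (1968), 1404--1410.

\end{thebibliography}

\end{document}
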